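\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Einstein--Straus models with cavities of arbitrary shape\\ in anisotropic cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the matching of a static cavity to a spatially homogeneous spacetime, assuming no spatial symmetry of the cavity or of its boundary. For expanding locally rotationally symmetric cosmologies without energy flux, we find necessary conditions which are also sufficient locally in time. They amount to one ordinary differential equation and one inequality, and use no field equations. We determine all their perfect fluid solutions. These include anisotropic universes expanding in every direction, so the known no-go results do not extend beyond cylindrical symmetry. An explicit Bianchi I model has an ellipsoidal cavity with a regular centre and obeys the dominant energy condition everywhere. In contrast, a static vacuum cavity forces a non-empty universe of any Bianchi type to be isotropic.
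\end{abstract}

\section{Introduction}

Whether a bounded system can remain static while the universe around it expands is an old question in cosmology. Einstein and Straus \cite{ES} showed that it can, by joining a Schwarzschild region to a Friedmann--Lema\^itre--Robertson--Walker (FLRW) dust across a comoving sphere.

Later work found this construction to be very rigid. Senovilla and Vera \cite{SV} excluded cylindrical static regions in FLRW. Mars \cite{M98,M01} proved that a bounded static region in FLRW has a round boundary at each time, and that in vacuum it is the Einstein--Straus one. Nolan and Vera \cite{NV} reduced the orthogonally transitive stationary and axisymmetric case to the static one.

Anisotropic exteriors were treated by Mena, Tavakol and Vera \cite{MTV02,MTV04}. They assumed that the static region and the matching are locally cylindrically symmetric, which makes the exterior locally rotationally symmetric (LRS). They proved that one scale factor must then be constant, and that a perfect fluid obeying the dominant energy condition must be stiff. To our knowledge this is still the strongest result for such exteriors; see the review \cite{MMV}.

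Here we remove the symmetry assumption on the cavity. Theorem \ref{main} determines which expanding LRS cosmologies without energy flux admit a static cavity, whatever its shape and matter content. Anisotropic perfect fluids with $\rho>p>0$ are among them, and Theorem \ref{example} gives an explicit model. Theorem \ref{vacuum} shows that rigidity returns for vacuum cavities, in every Bianchi type. Our starting point, the constraints on the static slices of the boundary, is taken from Mars \cite{M98,M01}.

\section{Matching Conditions}

All fields are smooth up to the boundary. We write $\ip{\cdot}{\cdot}$ for the metric and $\mathcal T$ for the Einstein tensor, which defines the density and the pressures. Two spacetimes $(M^\pm,g^\pm)$ match across a hypersurface $\sigma$ if their first and generalised second fundamental forms agree there \cite{MS}. Covariant derivatives in directions tangent to $\sigma$ then agree, and the Israel conditions $\mathcal T^+(n,\cdot)=\mathcal T^-(n,\cdot)$ hold, where $n$ is the normal.

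Let $M^+$ be spatially homogeneous, with cosmic time $t$. A \emph{static cavity} over an open interval $I$ is a matching of $M^+$ to a static spacetime $M^-$ across a non-spacelike hypersurface $\sigma\cong I\times S^2$, with $t$ as the first coordinate. We denote the spheres of constant $t$ by $\sigma_t$.

Write the static Killing vector as $\xi=Vu$, with $V>0$ and $u$ a future unit timelike vector. Since $\sigma$ is simply connected, it carries a static time $T$, and
\begin{equation}\label{killing}
\xi^\flat|_\sigma=-V^2dT,\qquad \ip{\nabla_Y\xi}{Y}=0\quad (Y\in T\sigma).
\end{equation}
The level sets of $T$ in $\sigma$ are spacelike surfaces, which we call \emph{leaves}. They need not be the $\sigma_t$. Let $\Pi=\ker dT$ be their tangent planes. Static slices are totally geodesic, so on either side of $\sigma$
\begin{equation}\label{parallel}
\nabla_Xu=0,\quad\text{and hence}\quad R(X,Y)u=0\qquad (X,Y\in\Pi).
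\end{equation}

\begin{lemma}\label{converse}
Let $\sigma\subset M^+$ be timelike, with induced metric $\bar g$. Let $\xi$ be a timelike field along $\sigma$ which is transverse to $\sigma$ and satisfies \eqref{killing}, with $V^2=-\ip\xi\xi$. Then $g^+$ matches the static metric
\begin{equation}\label{static}
g^-=-V^2d\hat T^2+(\bar g+V^2dT^2)\quad\text{on }\mathbb R\times\sigma
\end{equation}
across the graph $\hat T=T$. The region $\hat T\ge T$ replaces the side into which $\xi$ points.
\end{lemma}

\begin{proof}
The bracket is the restriction of $g^++u^\flat\otimes u^\flat$ to $\sigma$. It is positive definite because $u$ is transverse. The graph has induced metric $\bar g$. Along it, $\partial_{\hat T}$ has the same norm and the same tangential part $\xi^\parallel$ as $\xi$. After orienting the normal, the normal components $\xi^n\ne0$ also agree. On both sides the tangential Killing equation gives the second fundamental form as $-\mathcal L_{\xi^\parallel}\bar g/(2\xi^n)$.
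\end{proof}

For $g^+$ we take
\begin{equation}\label{lrs}
ds^2=-dt^2+a^2(t)(dz+\nu\mathcal A)^2+b^2(t)\,g_N ,
\end{equation}
where $(N,g_N)$ is a surface of constant curvature $k=0,\pm1$, $d\mathcal A$ is twice its area form and $\nu$ is a constant. The case $\nu=0$ gives the Bianchi I, Bianchi III and Kantowski--Sachs metrics, and $\nu\neq0$ gives Bianchi II, VIII and IX. The only other LRS family ($\epsilon=1$ in \cite{MTV02,MTV04}) has an energy flux relative to $\partial_t$ unless it is FLRW.

Put $H=\dot b/b$, $K=\dot a/a$, $\omega=\nu a/b^2$, $e_0=\partial_t$ and $e_3=a^{-1}\partial_z$. Decompose vectors as $X=X^0e_0+X^3e_3+X^\perp$. Let $e_1,e_2$ be an orthonormal basis of the plane orthogonal to $e_0,e_3$, and let $\star$ be the suitably oriented quarter turn in it. Then
\[
\nabla_Xe_0=KX^3e_3+HX^\perp,\qquad \nabla_Xe_3=KX^3e_0+\omega\star X^\perp .
\]
The sectional curvatures of the planes $e_1e_3$, $e_1e_2$ and $e_0e_1$ are, respectively,
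\[
A=HK+\omega^2,\qquad B=H^2+k/b^2-3\omega^2,\qquad D=\ddot b/b .
\]
The Codazzi equation gives $R_{1203}=\pm2\omega(H-K)$. If this vanishes identically, the curvature operator is diagonal on the bivectors $e_\alpha\wedge e_\beta$. Whenever \eqref{lrs} is used, we assume expansion in all directions and the strict null energy condition along the axis:
\begin{equation}\label{hyp}
H>0,\qquad K>0,\qquad \rho+p_z=2(A-D)>0 .
\end{equation}

With $u=ce_0+se_3+u^\perp$, the equations $\ip uX=0$ and $\nabla_Xu=0$ for $X\in\Pi$ become
\begin{equation}\label{comp}
\begin{aligned}
\ip{u^\perp}{X}&=cX^0-sX^3, & X(c)&=-KsX^3-H\ip{u^\perp}{X},\\
(\nabla_Xu^\perp)^\perp&=-cHX^\perp-s\omega\star X^\perp,\quad & X(s)&=-KcX^3+\omega\ip{\star X^\perp}{u^\perp}.
\end{aligned}
\end{equation}

\begin{lemma}\label{algebra}
If there is a static cavity and $\omega(H-K)\equiv0$, then $(A-B)sX^3=(D-B)cX^0$ for all $X\in\Pi$.
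\end{lemma}

\begin{proof}
Let $S(X)=(A-B)sX^3-(D-B)cX^0$ and $\bar u=se_0+ce_3$. For $X,Y$ orthogonal to $u$, the diagonal form of the curvature gives
\[
R(X,Y)u=S(Y)X-S(X)Y+\text{a multiple of }\bar u .
\]
Suppose $S|_\Pi\neq0$ on an open subset of $\sigma$. By \eqref{parallel}, $\bar u$ lies in $\Pi$ there and $0=S(\bar u)=(A-D)cs$. So $s=0$ and $e_3\in\Pi$ on that set. But then \eqref{comp} gives $e_3(s)=-Kc\ne0$, a contradiction.
\end{proof}

Where $A\neq B$ we put $\lambda=(D-B)/(A-B)$. By \eqref{hyp}, $\lambda\ne1$. For $X\in\Pi$ we then have
\begin{equation}\label{split}
sX^3=\lambda cX^0,\qquad \ip{u^\perp}{X}=(1-\lambda)cX^0 .
\end{equation}
The next lemma uses the compactness of $\sigma_t$ in place of a symmetry.

\begin{lemma}\label{extremum}
Under the hypotheses of Lemma \ref{algebra}, suppose $A\neq B$ at time $t$. Then $\nu=0$, $B>D$ at that time, and $\sigma_t$ contains a point where $\Pi=T\sigma_t$, $u^\perp\ne0$, $s=0$ and $e_3\in\Pi$.
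\end{lemma}

\begin{proof}
At an extremum $P$ of $T|_{\sigma_t}$ we have $\Pi=T\sigma_t$, so the restriction of $t$ to the leaf is critical. Let $Q$ be its Hessian. Both $t$ and $T$ increase along a future causal direction in $\sigma$. Hence $Q\ge0$ at a maximum of $T|_{\sigma_t}$ and $Q\le0$ at a minimum. Now differentiate \eqref{split} along curves in the leaf through $P$, using \eqref{comp}.

If $u^\perp=0$ at $P$, we get $(1-\lambda)Q(X,X)=-H|X^\perp|^2$. So $Q$ takes a non-zero value with the sign of $\lambda-1$.

If $u^\perp\neq0$ at $P$, then \eqref{split} shows that $\Pi$ is spanned by $e_3$ and $\star u^\perp$, and that $s=0$. We get
\[
\lambda c\,Q(X,X)=\big(-KcX^3+\omega\ip{\star X^\perp}{u^\perp}\big)X^3 .
\]
The right-hand side is indefinite unless $\omega=0$. Therefore $\nu=0$, $\lambda\ne0$, and $Q(e_3,e_3)$ has the sign of $-\lambda$.

It follows that the maximum and the minimum are of different kinds, and that $\lambda(\lambda-1)>0$. This inequality says $(B-D)(A-D)>0$.
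\end{proof}

For the rest of this section let $\nu=0$ and $B>D$, and define
\begin{equation}\label{J}
\J=a^2\Big(\frac{\ddot a}{a}-A\Big)\frac{B-A}{B-D}+a^2A-\dot a^2 .
\end{equation}
On an interval where $A\ne B$, introduce functions $\gamma>0$, $F$ and $G$ of $t$ by
\begin{equation}\label{FG}
\dot F=\lambda\gamma/a,\qquad \dot G=(1-\lambda)\gamma/b,\qquad \dot\gamma=-\dot a\dot F-\dot b\dot G .
\end{equation}
Substituting the value of $\lambda$ gives
\begin{equation}\label{twin}
(\gamma\dot a)^{\cdot}=\J\dot F,\qquad (\gamma\dot b)^{\cdot}=k\dot G .
\end{equation}
Thus $\J$ plays for the $z$ direction the role that $k$ plays for $N$. Below, $x$ denotes a point of $N$, and $\grad$, $\Hess$, $d_N$ and the connection $\nabla^N$ refer to $g_N$.

\begin{lemma}\label{identity}
Let $\tau$ be a function on a hypersurface $\sigma$. Suppose that $\chi(\tau,z)$ and $\varphi(\tau,x)$ satisfy, at the points of $\sigma$,
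\begin{equation}\label{pot}
\chi=F,\qquad\varphi=G,\qquad\chi_{zz}=-\gamma\dot a,\qquad\Hess\varphi=-\gamma\dot b\,g_N .
\end{equation}
Put $v=\gamma\partial_t+a^{-1}\chi_z\partial_z+b^{-1}\grad\varphi$ and $W=a\chi_\tau+b\varphi_\tau$. Then, for $Y\in T\sigma$,
\[
\ip vY=-W\,Y(\tau),\qquad \ip{\nabla_Y(Wv)}{Y}=-W(a\chi_{\tau\tau}+b\varphi_{\tau\tau})\,Y(\tau)^2 .
\]
\end{lemma}

\begin{proof}
Let a prime denote the derivative along $Y$. From \eqref{pot},
\[
\chi_zz'=\dot Ft'-\chi_\tau\tau',\qquad d_N\varphi(x')=\dot Gt'-\varphi_\tau\tau'.
\]
The first formula follows because $a\dot F+b\dot G=\gamma$. In $\ip{\nabla_Yv}{Y}$, the terms quadratic in $z'$ and $x'$ cancel by \eqref{pot}. Using \eqref{FG}, what remains is
\begin{align*}
\ip{\nabla_Yv}{Y}&=-t'\big(\dot\gamma t'+\dot a\chi_zz'+\dot b\,d_N\varphi(x')\big)+\tau'\big(a\chi_{z\tau}z'+b\,d_N\varphi_\tau(x')\big)\\
&=\tau'\big(W'-(a\chi_{\tau\tau}+b\varphi_{\tau\tau})\tau'\big).
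\end{align*}
The second formula follows.
\end{proof}

We shall also need the equation
\begin{equation}\label{conc}
\Hess\varphi=-(k\varphi+\beta)g_N,\qquad\beta\text{ constant}.
\end{equation}
Since $N$ has constant curvature $k$, it has exactly one local solution with given value and gradient at a point.

\begin{lemma}\label{circle}
Let $\varphi$ solve \eqref{conc} and let $\Hess\psi=-k\psi g_N$. Suppose that both are constant along a regular curve on which $k\varphi+\beta\ne0$. Then $\psi$ is a constant multiple of $k\varphi+\beta$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $k\varphi+\beta$, we may assume $\psi=0$ on the curve. Differentiating $\psi$ twice along the curve shows that $d_N\psi$ annihilates its velocity and its acceleration. Differentiating $\varphi$ twice shows that these two vectors are independent. So $\psi$ and $d_N\psi$ vanish at a point, and $\psi\equiv0$.
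\end{proof}

\section{Results}

\begin{proposition}
An LRS Bianchi II, VIII or IX spacetime satisfying \eqref{hyp} has no static cavity over $I$, unless it is a closed FLRW spacetime over $I$.
\end{proposition}

\begin{proof}
Along $\sigma_t$, both $\Pi$ and $T\sigma_t$ are complements in $T\sigma$ of a causal line field, so they are isomorphic bundles. Hence the orthogonal projection of $\ell=e_0+e_3$ to $\Pi$ vanishes somewhere on $\sigma_t$. At such a point $u$ and $\ell$ span $\Pi^\perp$. The equation $\ip{R(X,Y)u}{\ell}=0$ then says that $\operatorname{Im}\Psi_2=0$ in a null tetrad adapted to $\Pi$.

Up to a spin and a boost, this tetrad is obtained from the one adapted to $e_0,e_3$ by a null rotation about $\ell$. Rotational symmetry gives $\Psi_0=\Psi_1=0$, so $\Psi_2$ is the same in both tetrads. Thus $R_{1203}=0$, that is, $H=K$ for every $t\in I$. As $\nu\neq0$, Lemma \ref{extremum} forces $A=B$ on $I$. The slices therefore have constant curvature $\omega^2$ and expand isotropically.
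\end{proof}

\begin{theorem}\label{main}
Let $g^+=-dt^2+a^2dz^2+b^2g_N$ satisfy \eqref{hyp}. If it has a static cavity over $I$, of any shape and matter content, then
\begin{equation}\label{cond}
b\ddot b<\dot b^2+k\quad\text{and}\quad\J\text{ is constant on }I .
\end{equation}
Conversely, suppose \eqref{cond} holds. Every time at which $A\ne B$ then has a neighbourhood over which there is a static cavity with timelike boundary, whose interior is a smooth ball. On any interval where $A=B$, the metric is flat FLRW.
\end{theorem}

\begin{proof}
The inequality in \eqref{cond} is $B>D$. It follows from Lemma \ref{extremum} where $A\ne B$, and from \eqref{hyp} where $A=B$. So $\J$ is smooth on $I$. It suffices to prove $\dot\J=0$ on $\{A\ne B\}$ and in the interior of $\{A=B\}$, since their union is dense.

\medskip\noindent\emph{Step 1: reduction where $A\neq B$.}
Fix such a time $t_0$ and work near the point $P\in\sigma_{t_0}$ given by Lemma \ref{extremum}. By \eqref{comp}, \eqref{split} and \eqref{FG}, $C=c/\gamma$ is constant on the leaves. Put $\hat s=s/C$, and regard $U=bu^\perp/C$ as a vector tangent to $N$. Along the leaves,
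\[
dF=\hat s\,dz,\qquad d\hat s=-\gamma\dot a\,dz,\qquad dG=g_N(U,dx),\qquad \nabla^NU=-\gamma\dot b\,dx .
\]
Label the leaves by $\tau$, where $d\tau=dT/C^2$. Since $dz\neq0$ on $\Pi$, the first two equations give $F=\chi(\tau,z)$, $\hat s=\chi_z$ and $\chi_{zz}=-\gamma\dot a$.

By \eqref{twin}, $\gamma\dot b=kG+\beta$ for a constant $\beta$. Choose a curve transverse to the leaves. Let $\varphi(\tau,\cdot)$ solve \eqref{conc} with value $G$ and gradient $U$ at the point where this curve meets the leaf $\tau$. Along any curve in the leaf, $(G,U)$ and $(\varphi,\grad\varphi)$ obey the same linear differential equations, so they coincide.

Thus \eqref{pot} holds and $u=Cv$. Comparing \eqref{killing} with Lemma \ref{identity} gives $\xi=Wv$ with $W>0$, and then
\[
a\chi_{\tau\tau}+b\varphi_{\tau\tau}=0\quad\text{on }\sigma .
\]
Along a curve of constant $z$ in a leaf, $t$ is constant by \eqref{split}, because $\lambda\neq0$. So $\varphi$ and $\varphi_{\tau\tau}$ are constant on it too. Lemma \ref{circle} gives $\varphi_{\tau\tau}=e(\tau)(k\varphi+\beta)$ for some function $e$.

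Since $\dot F\ne0$, we may write $-\gamma\dot a=\Phi(F)$ and $-\gamma b\dot b/a=Z(F)$. We obtain
\begin{equation}\label{system}
\chi_{zz}=\Phi(\chi),\qquad\chi_{\tau\tau}=e(\tau)Z(\chi).
\end{equation}
By \eqref{twin}, $\Phi'=-\J$. So we must show that $\Phi''$ vanishes at $F(t_0)$.

\medskip\noindent\emph{Step 2: compatibility of \eqref{system}.}
The first equation integrates to $\chi_z^2=L(\chi)+E(\tau)$, where $L'=2\Phi$. Hence
\begin{equation}\label{first}
2\chi_z\chi_{z\tau}=2\Phi\chi_\tau+E_\tau .
\end{equation}
At $P$ we have $\chi_z=0$, while $d\chi=\dot F\,dt\ne0$. So $\chi_\tau\neq0$ near $P$. As $\Phi\ne0$, equation \eqref{first} shows that $E_\tau\neq0$ near $P$ as well.

Suppose $\Phi''\neq0$ at $P$. Arbitrarily close to $P$ there are points where $\chi_z\neq0$. Near one of them we use $(\chi,E)$ in place of $(z,\tau)$, on a coordinate rectangle, and put $\eta=\chi_\tau$. Computing $\chi_{zz\tau\tau}$ from each equation of \eqref{system} gives
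\[
\eta^2=e\,P_1,\qquad P_1=\frac{Z''(L+E)+Z'\Phi-Z\Phi'}{\Phi''}.
\]
Equation \eqref{first} becomes
\begin{equation}\label{eta}
2(L+E)\eta_\chi-2\Phi\eta=E_\tau .
\end{equation}
Multiplying it by $\eta$ gives $E_\tau\eta=eP_2$, with $P_2=(L+E)\partial_\chi P_1-2\Phi P_1$.

Both $P_1$ and $P_2$ are polynomials in $E$, neither vanishes on the rectangle, and $P_1$ has degree at most one. Fix a value $\chi_*$ and let $r=\eta(\chi,E)/\eta(\chi_*,E)$. Then
\[
r=\frac{P_2(\chi,E)}{P_2(\chi_*,E)},\qquad r^2=\frac{P_1(\chi,E)}{P_1(\chi_*,E)} .
\]
A rational function whose square has degree at most one is constant. Hence $r$ depends only on $\chi$. Insert $\eta=r(\chi)\eta(\chi_*,E)$ in \eqref{eta} and differentiate with respect to $\chi$:
\[
(L+E)r''+\Phi r'-\Phi'r=0 .
\]
This holds for an interval of values of $E$. So $r''=0$ and $\Phi$ is a constant multiple of $r$, contradicting $\Phi''\neq0$. Therefore $\dot\J(t_0)=0$.

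\medskip\noindent\emph{Step 3: intervals where $A=B$.}
Here $H(K-H)=k/b^2$ and $\J=a\dot a(H-K)$. If $k=0$, then $\J=0$. Let $k=\pm1$. By Lemma \ref{algebra} the leaves are the $\sigma_t$, so $T=T(t)$. By \eqref{comp}, $u^\perp$ cannot vanish on an open subset of $\sigma_t$. We work near a point of $\sigma_t$ where $u^\perp\neq0$, so that $dz\ne0$ on $\Pi$.

Equations \eqref{comp} show that $c$ and $s$ depend only on $(t,z)$, with $c_z=(H-K)as$ and $s_z=-\dot ac$. Hence
\begin{equation}\label{czz}
c_{zz}=-\J(t)\,c .
\end{equation}
With $f=k\dot bc$ and $U=bu^\perp$, they also give $df=g_N(U,dx)$ and $\nabla^NU=-kf\,dx$ on the leaves. As in Step 1, there are solutions $\varphi(t,\cdot)$ of \eqref{conc} with $\beta=0$ such that $\varphi=f$ and $\grad\varphi=U$ on $\sigma$.

Take a curve in $\sigma$ with $z$ constant and tangent $Y=\partial_t+x'$. Since $d_N\varphi(x')=f_t-\varphi_t$, we find
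\[
V\dot T=-\ip uY=c-b(f_t-\varphi_t),\qquad
\ip{\nabla_Yu}{Y}=-c_t+b\,d_N\varphi_t(x')-\dot b(f_t-\varphi_t).
\]
By \eqref{killing} the second expression equals $\dot T\,Y(V)$. Differentiating the first and setting $\Gamma=\ddot T/\dot T$, we obtain
\[
b(f_{tt}-\Gamma f_t)-2c_t+\Gamma c=b(\varphi_{tt}-\Gamma\varphi_t).
\]
By Lemma \ref{circle}, the right-hand side is $f$ times a function of $t$. Thus $c_{tt}=\alpha_1(t)c_t+\alpha_0(t)c$ for some functions $\alpha_0,\alpha_1$. Applying $\partial_z^2$ and using \eqref{czz} gives
\[
2\dot\J c_t+(\ddot\J-\alpha_1\dot\J)c=0 .
\]
If $\dot\J\neq0$, then $c$ is locally a function of $t$ times a function of $z$, and \eqref{czz} makes $\J$ constant, a contradiction. This completes the proof of \eqref{cond}.

Now suppose that $A=B$ on an interval and that $\J$ is constant. The functions $(\dot a^2+\J)/a^2$, $B$ and $HK$ coincide there, and so do their derivatives:
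\[
2K(\ddot a/a-A)=2H(D-A)=K(D-A)+H(\ddot a/a-A).
\]
Since $D\ne A$, this gives $K/H+H/K=2$. So $H=K$ and $k=0$, which proves the last assertion.

\medskip\noindent\emph{Step 4: existence.}
Assume \eqref{cond}, and let $A\ne B$ at $t_0$. Normalise $\gamma=1$ and $F=G=0$ at $t_0$, and let $\dot a_0,\dot b_0,\dot F_0,\dot G_0$ denote values at $t_0$. Since $\lambda(\lambda-1)>0$, we have $\dot F_0\dot G_0<0$. By \eqref{twin}, $\gamma\dot a=\J F+\dot a_0$ and $\gamma\dot b=kG+\dot b_0$. Fix an origin in $\mathbb R\times N$ and a small $\delta>0$, and solve
\begin{align*}
\chi_0''&=-\J\chi_0-\dot a_0, & \chi_0(0)&=0, & \Hess\varphi_0&=-(k\varphi_0+\dot b_0)g_N, & \varphi_0(0)&=\delta^4,\\
\chi_1''&=-\J\chi_1, & \chi_1(0)&=\dot F_0, & \Hess\varphi_1&=-k\varphi_1g_N, & \varphi_1(0)&=\dot G_0+\delta^3,
\end{align*}
with all first derivatives zero at the origin. Put $\chi=\chi_0+\tau\chi_1$ and $\varphi=\varphi_0+\tau\varphi_1$. Define $\sigma$ by
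\[
\Theta:=\varphi_0+\tau\varphi_1-G=0,\qquad\text{where }\tau=(F-\chi_0)/\chi_1 .
\]
Then \eqref{pot} holds on $\sigma$.

At $t_0$, the function $\Theta$ has a maximum $\delta^4$ at the origin, which is non-degenerate uniformly in $\delta$. So $\sigma_{t_0}$ is a topological sphere of size comparable to $\delta^2$, on which the spatial gradient of $\Theta$ is also comparable to $\delta^2$. On this sphere
\[
\Theta_t=\delta^3+O(\delta^4),\qquad v=\partial_t+O(\delta^2),\qquad v(\Theta)=\delta^3+O(\delta^4),\qquad W=1+O(\delta^3).
\]
Hence, for small $\delta$ and $t$ near $t_0$, $\sigma$ is timelike. Moreover $\xi=Wv$ is timelike and points transversally into $\{\Theta>0\}$.

Lemma \ref{identity} gives the second equation of \eqref{killing}, together with $\xi^\flat|_\sigma=-W^2d\tau$. Along the level sets of $\tau$ in $\sigma$,
\[
d\ip vv=-2\gamma(\dot\gamma+\dot a\dot F+\dot b\dot G)\,dt=0 .
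\]
So $-d\tau/\ip vv$ is closed, and a primitive $T$ satisfies the first equation of \eqref{killing}. Lemma \ref{converse} now gives the matching.

The orbit space of \eqref{static} is a spherical shell. After trimming it, attach a ball at its earlier end, and extend the spatial metric and $V>0$ smoothly. A spacelike collar of $\sigma_{t_0}$ extends as a graph over the ball. The graph is spacelike once $V$ is made small enough away from $\sigma_{t_0}$. Shrinking the time interval completes the cavity.
\end{proof}

The metrics with constant $a$ found in \cite{MTV02,MTV04} (for $\epsilon=0$) formally have $\J=0$. Theorem \ref{main} replaces their condition $\dot a=0$ by a second order equation for $a$ with one free constant. For $k=0$, for instance, $a=b+\text{const}$ gives $\J=0$ for any $b$.

\begin{corollary}[perfect fluid]
Let \eqref{lrs} be a perfect fluid spacetime which satisfies \eqref{hyp} and is not FLRW on any time interval. If it has a static cavity over $I$, then $\nu=0$ and there are constants $h$ and $\mu>0$ such that, on $I$,
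\begin{equation}\label{fluid}
\dot b^2+k=hb^2+\frac{\mu}{b^2},\qquad(b\dot a)^{\cdot}=2hab,\qquad p=\frac{\mu}{b^4}-3h .
\end{equation}
Conversely, every solution of \eqref{fluid} satisfying \eqref{hyp} is a perfect fluid, and has a static cavity near each time at which $A\neq B$.
\end{corollary}

\begin{proof}
By the Proposition, $\nu=0$. Then
\[
\rho=B+2A,\qquad p_z=-B-2D,\qquad p_\perp=-\ddot a/a-A-D.
\]
Define the functions $h=(B+D)/2$, $q=(B-D)/2$ and $j=a(h-A)$. The condition $p_z=p_\perp$ reads $\ddot a=ha+j$, which is the second equation of \eqref{fluid}. It gives $\J=j^2/q+ha^2-\dot a^2$. Differentiating $B$ and $j$ gives
\[
\dot h+\dot q=-4Hq,\qquad \frac{dj}{dt}=a\dot h+q\dot a-2Hj ,
\]
and therefore
\[
\dot\J=\dot h\,a^2(B-A)^2/q^2 .
\]
By Theorem \ref{main}, $q>0$, $\dot\J=0$, and $A\ne B$ on a dense set. So $h$ is constant and $q=\mu/b^4$, which gives \eqref{fluid}. The same identities show that \eqref{fluid} implies \eqref{cond}.
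\end{proof}

For $h=0$ the solutions are
\[
b=\sqrt{\alpha t-kt^2},\qquad b\dot a=\text{const}>0,\qquad p=\frac{\alpha^2}{4b^4},\qquad\rho=p+2HK>p .
\]
The stiff fluid of \cite{MTV02,MTV04} is the limit $\dot a=0$ of this family. We make no claim that these metrics are new as solutions; what is new is that they admit static cavities. For $k=0$ a long-lived cavity can be written down.

\begin{theorem}[explicit model]\label{example}
Let $b=\sqrt t$ and $a_i=b+m_i$, with constants $0\le m_i\le m$, and let $b_0>4m$. The Bianchi I metric $-dt^2+\sum_{i=1}^3a_i^2dx_i^2$ has a static cavity over $mb_0<t<b_0^2/4$, with timelike boundary
\begin{equation}\label{ellipsoid}
\sum_i(b_0+m_i)x_i^2=4b^2\big(b_0-\tfrac43b\big).
\end{equation}
For $m_1=m_2=0$ and $m_3=m>0$, the exterior is an anisotropic perfect fluid with
\[
p=\frac1{4t^2},\qquad\rho=\frac{3\sqrt t+m}{\sqrt t+m}\,p .
\]
Given $0<\zeta_1<1/4$, if $m/b_0$ is small enough, the cavity over $\zeta_1<b/b_0<1/4$ can be filled by a smooth static ball obeying the dominant energy condition.
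\end{theorem}

\begin{proof}
We adapt the classical embedding of FLRW in five flat dimensions (see \cite{exact}). Put
\[
X_i=a_ix_i,\qquad y_-=b_0-b,\qquad y_+=\tfrac12\sum a_ix_i^2+\tfrac23b^3 .
\]
Then $g^+$ is induced by the flat metric $\sum dX_i^2+2\,dy_+dy_-$. Let $\xi=y_-\partial_b$, the derivative being taken at fixed $X_i$. Let $\Theta$ be the right-hand side of \eqref{ellipsoid} minus the left-hand side. We have
\[
\xi(X_i)=0,\qquad\xi(y_-)=-y_-,\qquad\xi(y_+)=y_++\Theta/2 .
\]
So along $\sigma=\{\Theta=0\}$, $\xi$ is a boost Killing vector of the flat space. Hence \eqref{killing} holds, with $V^2=2y_+y_->0$ and $T=\frac12\ln(y_+/y_-)$.

In the stated range $\xi$ is transverse and points inwards, since
\[
\xi(\Theta)/y_-=8b(b_0-2b)+2\sum(b_0+m_i)x_i^2/a_i>0.
\]
Also $b^2/(b+m)^2\ge1-2m/b>1-2b/b_0$. So the squared spatial gradient of $\Theta$ on $\sigma$ is at least
\[
\frac{16\,b_0b^2(b_0-\frac43b)}{(b+m)^2}>16(b_0-2b)^2=\Theta_t^2 ,
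\]
and $\sigma$ is timelike. Lemma \ref{converse} applies and gives
\begin{equation}\label{graph}
g^-=-V^2d\hat T^2+dV^2+\sum dX_i^2 .
\end{equation}
The values of $\rho$ and $p$ follow from the formulas in the proof of the Corollary.

For the last claim take first $m=0$, and put $\zeta=b/b_0\le1/4$. Then $V$ is a function of $R=|X|$, given by
\[
R^2=4b^4(1-\tfrac43\zeta),\qquad V^2=\tfrac{16}3b_0b^3(1-\zeta)^2.
\]
For any $V(R)$ with $V'>0$, put $\theta=R/(VV')$ and $\varepsilon=RV''/(V'+V'^3)$. The density and the radial and tangential pressures of \eqref{graph} are
\[
(\rho,p_r,p_\perp)=\frac{V'^2}{R^2(1+V'^2)}\,\big(1+2\varepsilon,\ 2\theta-1,\ \theta+\theta\varepsilon-\varepsilon\big).
\]
They satisfy $\rho>|p_r|$ and $\rho>|p_\perp|$ if $0<\theta\le\frac13$, $\varepsilon>-\theta$ and $\varepsilon\ge-\frac17$. Our $V$ has $\theta=\zeta/(1-\zeta)$ and $\varepsilon=-\zeta/(3-5\zeta)$, which meet these bounds.

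At some $\zeta_*<\zeta_1$, continue $V$ inwards in a $C^1$ way by $V^2=V_0^2+R^2/\theta(\zeta_*)$. Here $V_0^2>0$, because $R^2/(\theta V^2)=(3-4\zeta)/(4-4\zeta)<1$. This core is smooth at $R=0$ and has $\theta=\theta(\zeta_*)$ and $\varepsilon>0$. The strict energy inequalities are affine in $V''$, so they survive smoothing of the join.

For small $m/b_0$, the function $V(X)$ on the shell $\zeta_*\le\zeta\le1/4$ is $C^2$ close to the one for $m=0$. Interpolating between the two in $\zeta_*<\zeta<\zeta_1$ preserves the strict inequalities.
\end{proof}

These cavities contain matter next to the boundary. Our last result shows that this is unavoidable. It assumes neither rotational symmetry, nor \eqref{hyp}, nor any form of the exterior matter.

\begin{theorem}[vacuum]\label{vacuum}
Let a spacetime $M^+$ of any Bianchi type have a static cavity with timelike boundary, near which $\mathcal T^-+\Lambda g^-=0$. On any time interval where $\mathcal T^++\Lambda g^+$ does not vanish, $M^+$ is locally an FLRW dust solution with cosmological constant $\Lambda$.
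\end{theorem}

\begin{proof}
Identify the tangent spaces along each homogeneous slice by means of the group. Every non-zero invariant spatial vector field is normal to $\sigma_t$ somewhere, since its tangential part has a zero. So the spatial part of $n$ takes every direction, up to sign.

By the Israel conditions, every such $n$ lies in the kernel of the invariant tensor $\mathcal T^++\Lambda g^+$. This kernel is therefore a hyperplane, and each of its vectors is a multiple of some $n$. In particular it is spacelike. Hence $\mathcal T^++\Lambda g^+=\varrho\,w^\flat\otimes w^\flat$, with $\varrho\ne0$ and $w$ an invariant future unit timelike field. The exterior is thus a possibly tilted dust, $w$ is geodesic, and on each $\sigma_t$ the vectors $\pm n$ cover the unit sphere of $w^\perp$.

Let $\E^\pm$ and $\mathcal H^\pm$ be the electric and magnetic Weyl tensors relative to $w$. By the Gauss and Codazzi equations, only the components $R(n,\cdot,n,\cdot)$ of the curvature jump across $\sigma$, and their jump is fixed by that of the Ricci tensor. The jump is thus invariant under $w\mapsto-w$ and under rotations fixing $w$ and $n$. The sectional curvature of $\{w,n\}^\perp$ is continuous, so $\E^-(n,n)=\E^+(n,n)-\varrho/3$. It follows that
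\[
\mathcal H^-=\mathcal H^+,\qquad \E^-=\E^+-\tfrac12\varrho\,\big(n\otimes n-\tfrac13\mathrm{Id}\big).
\]

The eigenvalues of $\E^-+i\mathcal H^-$ do not depend on the observer. They are real, because the magnetic part relative to $u$ vanishes. So
\[
0=\operatorname{tr}(\E^-\mathcal H^-)=\operatorname{tr}(\E^+\mathcal H^+)-\tfrac12\varrho\,\mathcal H^+(n,n)
\]
for every unit $n\perp w$. As $\mathcal H^+$ is trace-free, it vanishes.

Suppose $\E^+\neq0$ on an interval, and take $n$ with a non-zero component in every eigenspace of $\E^+$. We claim that $\E^+-\frac12\varrho\,n\otimes n$ has simple eigenvalues. A repeated eigenvalue $\kappa$ would have an eigenvector orthogonal to $n$, so $\kappa$ would be a double eigenvalue of $\E^+$. But then $\E^+-\kappa\,\mathrm{Id}-\frac12\varrho\,n\otimes n$ has rank two, a contradiction.

So $g^-$ has Petrov type I on the corresponding open subset of $\sigma$. A type I Weyl tensor is purely electric for at most one observer, so $u=w$ there. By \eqref{parallel}, $\nabla_Xw=0$ for $X$ orthogonal to $w$ and $n$. Since $\nabla w$ is invariant, two choices of $n$ and the geodesic equation give $\nabla w=0$. Then $R^+(\cdot,w)w=0$. For dust the trace-free part of this operator is $\E^+$, a contradiction.

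Hence $g^+$ is conformally flat. The Bianchi identities then make the dust shear-free and irrotational, and it is locally FLRW \cite{exact}.
\end{proof}

If this FLRW region is not static, Mars' theorem \cite{M01} (see also \cite{MMV}) applies. It states that a static $\Lambda$-vacuum region with spatially compact boundary in such a universe is, near the boundary, a Schwarzschild--(anti) de Sitter region bounded by a comoving sphere. So the model is that of Einstein and Straus.

Kantowski--Sachs metrics satisfying \eqref{hyp} admit no such vacuum cavity. Indeed, the normal to $\sigma_t$ in its slice is parallel to $e_3$ at some point. For a dense set of times it is orthogonal to $e_3$ at another, by Theorem \ref{main} and Lemma \ref{extremum}. The Israel conditions then give $p_z=p_\perp=-\Lambda$, which contradicts \eqref{fluid}.

In summary, anisotropic expansion is incompatible with a static vacuum cavity in a non-empty Bianchi universe, but it is compatible with a static cavity containing matter. The latter are classified above for the metrics \eqref{lrs} subject to \eqref{hyp}. We have not classified them for the LRS family with energy flux, nor for exteriors without rotational symmetry, where Theorem \ref{example} shows that they also occur.

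\end{document}
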